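# The sharp rate of convergence to the tangent cone for singular Hermitian–Yang–Mills connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Sun proved that an admissible Hermitian–Yang–Mills connection has a unique tangent cone at every point. We determine the rate of convergence. It is polynomial in the radius $r$ when an explicit algebraic polystability condition holds. Otherwise it is of exact order $(\log 1/r)^{-1/2}$. The singularity need not be isolated or homogeneous, and bubbling is allowed.

## 1. Introduction

Let $\mathcal E$ be a reflexive sheaf of rank $m$ near $0\in\mathbb C^n$, $n\ge3$. Let $\omega$ be a smooth Kähler metric, equal at $0$ to the flat metric $\omega_0$. Let $H$ be an admissible Hermitian–Yang–Mills (HYM) metric on $\mathcal E$: it is smooth and Hermitian–Einstein where $\mathcal E$ is locally free, and its curvature is locally $L^2$. Let $A$ be its Chern connection.

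By [CS3, Theorem 1.4], $\mathcal E$ has a reflexive extension $\hat{\mathcal E}$ across the exceptional divisor $D=\mathbb P^{n-1}$ of the blow-up at $0$ with the following property. The Harder–Narasimhan quotients $V_1,\dots,V_l$ of the torsion-free sheaf $G=\hat{\mathcal E}|_D$ have slopes
$$\nu_1>\dots>\nu_l>\nu_1-1. \tag{1.1}$$
The $V_a$ are determined by $\mathcal E$ up to order and twists. Refine the filtration to $0=G_0\subset G_1\subset\cdots$, with stable torsion-free quotients $Q_i$ of slopes $\mu_i$. Let $Z\subset\mathbb C^n$ consist of $0$ and the cone over the set where some $Q_i$ is not locally free. It has complex codimension at least two.

Let $\varpi:\mathbb C^n\setminus0\to\mathbb P^{n-1}$ be the projection, and let $h_i$ be an admissible HYM metric on $Q_i^{**}$ for the Fubini–Study form. Put $K_i=|z|^{2\mu_i}\varpi^*h_i$. Let $(E_\infty,A_\infty)$ be the HYM cone $\bigoplus_i(\varpi^*Q_i,K_i)$.

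### Previous results

For isolated homogeneous singularities, Chen and Sun [CS1, CS2] proved that $A_\infty$ is the unique tangent cone connection, and they identified the bubbling cycle. In [CS4] they proved both statements for all reflexive sheaves. These results give no rate, and the rate problem is posed in [CS1].

Jacob, Sá Earp and Walpuski [JSW] proved the upper bound $O(|\log r|^{-1/2})$ when $\mathcal E$ is pulled back from a direct sum of stable vector bundles, and $O(r^\alpha)$ for a single stable bundle. Collins, Picard and Yau [CPY] obtained a polynomial rate for the tangent bundle at conifold points. Yang [Ya] and Caniato–Parise [CP] proved logarithmic upper bounds for Yang–Mills fields whose tangent cone has a smooth link, under hypotheses that exclude bubbling. Yang obtains a faster rate for integrable cones.

### New results

Put $t=\log(1/|z|)$. All norms and integrals refer to the cylinder metric $|z|^{-2}\omega_0$ on $\mathbb R_t\times S$, where $S=S^{2n-1}$. They are therefore scale invariant. Let $Y_t=[t,t+1]\times S$, and define
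$$\delta(t)^2=\inf_u\int_{Y_t}\big(|\nabla u|^2+|u^*u-1|^2\big).$$
Here $u:E_\infty\to\mathcal E$ runs over locally Lipschitz bundle maps of operator norm at most $1$, defined off $Z\cup\operatorname{Sing}\mathcal E$. The derivative is induced by $A_\infty$ and $A$. For unitary $u$ the integral is $\|u^*A-A_\infty\|^2_{L^2(Y_t)}$. Non-unitary $u$ allow us to cut off at bubbles.

Call the singularity **polystable** if every $V_a^{**}$ is slope polystable.

**Theorem 1.** Let $t=\log(1/r)$ be large.

1. If the singularity is polystable, then $\delta(t)\le Cr^\alpha$ for some $\alpha>0$.
2. Otherwise,
$$C^{-1}(\log 1/r)^{-1/2}\le\delta(t)\le C(\log 1/r)^{-1/2}.$$

Let $A_r$ be the pull-back of $A$ by $z\mapsto rz$. For every compact $U\subset\mathbb C^n\setminus Z$ there are unitary gauges in which $\|A_r-A_\infty\|_{C^k(U)}$ satisfies the same upper bound for every $k$, with $C=C(k,U)$.

We also control the metric. Let $d\le1$ be a regularized distance to the projectivization of $Z$, viewed as a function on the cylinder, so that $|\nabla^jd|\le C_jd^{1-j}$. Take $d=1$ if $Z=\{0\}$. Put $\Omega_\varepsilon=\{d>e^{-\varepsilon t},\ t\gg1\}$ and $V=\bigoplus_a\varpi^*V_a$.

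**Theorem 2.** There are $\varepsilon>0$, a smooth isomorphism $\mathcal E\cong V$ over $\Omega_\varepsilon$, and a metric $K=\bigoplus|z|^{2\nu_a}\varpi^*k_a$ such that
$$(t/d)^{-C}K\le H\le(t/d)^CK\quad\text{on }\Omega_\varepsilon .$$
In the polystable case there is an HYM cone metric $H_\infty$ on $V$ with $|\log(H_\infty^{-1}H)|\le Ce^{-\alpha t}$ on $\Omega_\varepsilon$. Otherwise $\int_{Y_t\cap\Omega_\varepsilon}|\log(K^{-1}H)|$ is comparable to $\log t$.

**Examples.** By [CS3, Theorem 1.4(IV)], the cone over a reflexive sheaf $F$ on $\mathbb P^{n-1}$ is polystable exactly when the Harder–Narasimhan quotients of $F$ have polystable double duals. So the rate is polynomial throughout the setting of [JSW].

Section 5 of [CS2] considers the cones over bundles $F_k$ on $\mathbb P^2$ with
$$0\to\mathcal O(k)\to F_k\to\mathcal I_p(2)\to0,\qquad k\ge2 .$$
They all have the same tangent cone and bubbling cycle. Theorem 1 gives a polynomial rate for $k\ge3$ and the exact rate $|\log r|^{-1/2}$ for $k=2$. The case $k=2$ occurs on the stable sheaf over $\mathbb P^3$ constructed there.

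### Tools

We use the following published results.

* **(F1)** [BS] A polystable reflexive sheaf on a compact Kähler manifold has an admissible HYM metric. For any admissible HYM metric, local holomorphic sections of the sheaf and of its dual have locally bounded norm.
* **(F2)** [CS4, Theorem 1.1] Modulo gauge, $A_r\to A_\infty$ smoothly on compact subsets of $\mathbb C^n\setminus Z$. (The tangent cone of $\operatorname{Sing}\mathcal E$, also removed in [CS4], lies in $Z$ by Step 1 of §3.)
* **(F3)** [Ti] Price monotonicity gives $\int_{B_\rho(x)}|F_A|^2\le C\rho^{2n-4}$ for all small balls near $0$. There is $\epsilon_*>0$ such that, if $A$ is smooth on $B_\rho(x)$ and this integral is at most $\epsilon_*\rho^{2n-4}$, then $|\nabla^jF_A|\le C_j\rho^{-2-j}$ on $B_{\rho/4}(x)$.
* **(F4)** (Fefferman–Phong [Fe]) If $w\ge0$ on $\mathbb R^{2n}$ and $\int_{B_\rho}w^{3/2}\le C\rho^{2n-3}$ for all balls, then $\int wf^2\le C'\int|\nabla f|^2$ for compactly supported $f$.

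Comparison with approximate HYM metrics and hole filling were used for this problem in [CS1, JSW]. Lemma 7.1 adapts the deformation construction of Federer and Fleming [FF]. Related phenomena occur for the HYM flow [HKKP, La] and for singular Kähler–Einstein metrics [Zh].

The proof studies the logarithmic derivative $\varphi$ of $H$ under complex dilations. We show that either $\varphi$ decays exponentially in $t$, or its size $v$ is comparable to $\delta^2$ and behaves like a solution of $v'=-v^2$.

## 2. Preliminaries

Multiplying $H$ by $e^f$, with $f$ smooth and $f(0)=0$, we may assume $\Lambda_\omega F_A=0$. This changes $A_r$ by $O(r)$ and affects neither theorem.

Throughout, $t$ is large, and constants implicit in $\lesssim$ and $\asymp$ are independent of $t$. The exponent $\kappa>0$ may decrease, and $N$ may increase, from line to line. Unlabelled norms $\|\cdot\|$ are $L^2$ norms.

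Put $c=2n-2$ and
$$L=|z|^2\Delta_{\omega_0}=\partial_t^2-c\,\partial_t+\Delta_S .$$
We also write $L$ for the corresponding connection Laplacian. The operator $L_\omega=|z|^2\Delta_\omega$ differs from $L$ by coefficients that are $O(e^{-t})$ with all derivatives. The mean curvature of a metric $H$ is
$$M_H=-4|z|^2\sum_j\partial_{\bar j}(H^{-1}\partial_jH).$$
Its analogue for $\omega$ is denoted $M^\omega_H$.

For two metrics put $s=\log(K^{-1}H)$ and $\operatorname{dist}(H,K)=|s|$. Let $s^\circ$ be the trace-free part of $s$, and put $\hat s=s^\circ/\sqrt{1+|s^\circ|^2}$.

**Lemma 2.1.** With $\nabla$ the Chern connection of $K$,
$$L\operatorname{dist}(H,K)\ge-|M_H|-|M_K|,\qquad L\sqrt{1+|s^\circ|^2}\ge\tfrac13|\nabla\hat s|^2-|M_H|-|M_K| .$$
The first inequality is distributional, and it also holds for $L_\omega$ and $M^\omega$.

*Proof.* In an eigenbasis of $s$, with eigenvalues $\lambda_\alpha$, we have the standard identity (see [Si, JSW])
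$$\tfrac12L|s|^2=\operatorname{tr}((M_K-M_H)s)+2\sum\Upsilon(\lambda_\alpha-\lambda_\beta)|(\bar\partial s)_{\alpha\beta}|^2,\qquad\Upsilon(x)=\frac{e^x-1}{x}.$$
It also holds for $s^\circ$. Since $\Upsilon(x)\ge(1+|x|)^{-1}$, the last term is at least $|(\nabla s)_{\rm diag}|^2+|(\nabla s)_{\rm off}|^2/(1+2|s|)$. For the first inequality, apply this to $(\eta^2+|s|^2)^{1/2}$ and let $\eta\to0$. For $f=(1+|s^\circ|^2)^{1/2}$ it gives
$$Lf+|M_H|+|M_K|\ge\frac{|\nabla s^\circ|^2-|df|^2}{3f^2}\ge\tfrac13|\nabla\hat s|^2.\qquad\square$$

**Lemma 2.2.** Let $H$ be a matrix-valued metric on the unit ball with zero mean curvature, for a Kähler metric in a smoothly precompact family. If $\Lambda^{-1}\le H\le\Lambda$, then $|\partial^kH(0)|\le C_k\Lambda^{N_k}$.

*Proof.* We use Calabi's argument. Put $\theta=H^{-1}\partial H$. The equation reads
$$g^{j\bar k}\partial_j\partial_{\bar k}H=g^{j\bar k}\partial_{\bar k}H\,H^{-1}\partial_jH .$$
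Thus $\Delta\operatorname{tr}H\gtrsim\Lambda^{-1}|\theta|_H^2$, and $\int_{B_{3/4}}|\theta|_H^2\lesssim\Lambda^2$. The Bianchi identity gives $g^{j\bar k}\nabla_j\nabla_{\bar k}\theta=0$. Commuting derivatives produces only the Ricci curvature of the base, so $\Delta|\theta|_H^2\ge-C|\theta|_H^2$. Hence $|\theta|_H\lesssim\Lambda$ on $B_{1/2}$. Linear elliptic estimates for the displayed equation give the higher derivatives. $\square$

The next lemma lets us integrate by parts knowing only polynomial bounds in $t$ near $Z$. Let $\rho$ be a small constant, or $\rho=e^{-\varepsilon t}$ with $\varepsilon$ small. Put $\chi=\chi_0(d/\rho)$, where $\chi_0$ is a cutoff equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Since $\operatorname{Vol}(S\cap\{d<\rho\})\lesssim\rho^4$,
$$\int_{\{t\}\times S}\big(1-\chi+|\nabla\chi|+|\nabla\chi|^2+|\nabla^2\chi|\big)\lesssim\rho^2. \tag{2.1}$$
Write $\langle f\rangle_t=\int_{Y_t}\chi^2f$.

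For $a\le b$, let $w_{a,b}$ vanish for $t\le a$ and solve
$$w''+cw'=1_{[a,a+1]}-1_{[b,b+1]} .$$
It is nonnegative. It and its first two derivatives are $O(\bar w)$, where $\bar w=\min(1,e^{c(b-t)})$. If $b\ge a+1$, then $w_{a,b}\gtrsim1$ on $[a+1,b+1]$.

**Lemma 2.3.** Suppose $f$ is continuous on $\{d\ge\rho\}$, $|f|\lesssim t^N$, and $Lf$ is bounded below as a distribution.

(a) We have
$$\langle f\rangle_a-\langle f\rangle_b=\int w_{a,b}\chi^2Lf+O\Big(\int_a^\infty\bar w\,(\rho^2+e^{-t})t^N\,dt\Big).$$

(b) Suppose $\rho=e^{-\varepsilon t}$ and $Lf\ge-g$ on $Y_{t-1/2}$ for a constant $g\ge0$. At points $x\in\Omega_{\varepsilon/2n}$ of time $t$,
$$f(x)\le C\big(\langle|f|\rangle_{t-1/2}+g+t^Ne^{-\varepsilon t}\big).$$

Both statements also hold for $L_\omega$.

*Proof.* For (a), test against $w_{a,b}\chi^2$ and move both derivatives off $f$. Terms in which $\chi$ is differentiated, and terms from $L_\omega-L$, are bounded using (2.1). There is no contribution from infinity because $w_{a,b}$ decays exponentially.

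For (b), test against $\chi^2$ times a local Green function with pole $x$, cut off at a fixed small distance. The support of $\nabla\chi$ has distance $\gtrsim e^{-\varepsilon t/2n}$ from $x$. There the Green function and its gradient are $O(e^{\varepsilon t})$. Apply (2.1) again. $\square$

**Lemma 2.4.** Let $I$ be a bounded interval. A Lipschitz section $\eta$ of $\operatorname{End}E_\infty$ over $I\times S$ that vanishes near $Z$ lies within $L^2$ distance $C_{|I|}\|\nabla\eta\|$ of its orthogonal projection to the parallel sections. If $\eta$ is a trace-free endomorphism of one summand $\varpi^*Q_i$, then $\|\eta\|\le C_{|I|}\|\nabla\eta\|$.

*Proof.* Kato's and Sobolev's inequalities prevent a $W^{1,2}$-bounded sequence from concentrating its $L^2$ norm near $Z$. Rellich's theorem applies away from $Z$. The usual compactness argument proves the first claim. A parallel endomorphism of $\varpi^*Q_i$ descends to a holomorphic endomorphism of the stable sheaf $Q_i^{**}$, so it is scalar. This gives the second claim. $\square$

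## 3. Reduction to a homogeneous bundle

**Proposition 3.1.** For some $\varepsilon_1>0$ there are a smooth identification $\mathcal E\cong V$ over $\Omega_{\varepsilon_1}$ and a metric $K=\bigoplus|z|^{2\nu_a}\varpi^*k_a$ with the following properties.

(a) $\operatorname{dist}(H,K)\lesssim\log(t/d)$. The $K$-covariant derivatives of $K^{-1}H$ up to order three are $O((t/d)^N)$.

(b) Let $\nabla$ be the Chern connection of $H$ for the holomorphic structure of $V$, and let $M$ be its mean curvature for $\omega_0$. Then $\nabla-A$ is $O(e^{-\kappa t})$ with two derivatives, and $|M|+|\nabla M|\lesssim e^{-\kappa t}$.

*Proof.* **Step 1: the identification.** By the relative Serre theorem, $\hat{\mathcal E}^*(-jD)$ is globally generated near $D$ for large $j$. Dualize, and replace $\hat{\mathcal E}$ by $\hat{\mathcal E}(jD)$, which only twists $G$. Now $\hat{\mathcal E}$ is a saturated subsheaf of some $\mathcal O^{N_0}$, and is a subbundle wherever it is locally free. By Nakayama's lemma this includes the points of $D$ where $G$ is locally free.

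Off $Z$, the $\varpi^*G_i$ are thus subbundles of a trivial bundle. Their Plücker vectors $P_i$ are homogeneous polynomials without zeros off $Z$. The Łojasiewicz inequality gives $|P_i|\gtrsim d^N|z|^{\deg P_i}$.

Write $k$ for the metric induced by $\mathbb C^{N_0}$ on any subquotient, and $k_a$ for this metric on $V_a$. Call a tensor *tame* if it and its derivatives up to order four are $O(d^{-N})$ with respect to $k$. The orthogonal projections onto the $\varpi^*G_i$ are tame.

Trivialize $\det\mathcal E$. The Plücker vector $P$ of $\mathcal E$ extends holomorphically across $0$. Locally near $D$, it is the Plücker vector of $\hat{\mathcal E}$ times a unit and a power of the equation of $D$. So its lowest homogeneous part is a Plücker vector of $G$. Hence, for small $\varepsilon_0$, $\mathcal E$ is a subbundle on $\Omega_{\varepsilon_0}$. Its orthogonal projection differs from that of $\varpi^*G$ by $e^{-t}$ times a tame tensor.

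Identify $\mathcal E$ with $\varpi^*G$ by orthogonal projection, and $\varpi^*G$ with $V$ by orthogonal splitting. Then $\bar\partial_{\mathcal E}-\bar\partial_V$ consists of tame terms $\varpi^*V_b\to\varpi^*V_a$ with $a<b$, and of $e^{-t}$ times a tame term. Passing from $k$ to $K$ multiplies the norm of a map $\varpi^*V_b\to\varpi^*V_a$ by $e^{-(\nu_a-\nu_b)t}$. By (1.1),
$$|\nabla_K^j(\bar\partial_{\mathcal E}-\bar\partial_V)|_K\lesssim e^{-\kappa t}d^{-N},\qquad j\le3. \tag{3.1}$$

**Step 2: crude bounds.** Contractions of $P$ with constant covectors are holomorphic sections of $\mathcal E$. Every $k$-unit vector of $\mathcal E_z$ is such a contraction, with a covector of norm $|P(z)|^{-1}$. The coordinates of $\mathbb C^{N_0}$ are sections of $\mathcal E^*$. So (F1) gives $k\lesssim H\lesssim|P|^{-2}k$, and
$$\operatorname{dist}(H,K)\lesssim t\quad\text{on }\Omega_{\varepsilon_0}. \tag{3.2}$$

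The same argument applies to an admissible HYM metric $h$ on any $(G_j/G_i)^{**}$. Use contractions of $P_j$, and the components of $e\mapsto e\wedge P_i$. This gives
$$d^Nk\lesssim h\lesssim d^{-N}k. \tag{3.3}$$
Lemma 2.2, applied to $K_i$ on balls of radius comparable to $d^N$, shows that $h_i$ and its inverse are tame.

**Step 3: a logarithmic bound in the mean.** Split $V\cong\bigoplus\varpi^*Q_i$ orthogonally for $k$, and put $K^\lambda=\bigoplus\lambda^{-2i}K_i$ for $0<\lambda<1$. The extension terms inside each $V_a$ are strictly upper triangular. Their $K^\lambda$-norms, with one derivative, are therefore $O(\lambda d^{-N})$. Regarding $K^\lambda$ as a metric on $\mathcal E$, we get from (3.1)
$$|M^\omega_{K^\lambda}|\lesssim d^{-N}(\lambda+\lambda^{-N}e^{-\kappa t}).$$

Given a large $T$, take $\rho=T^{-2}$, $\lambda=T^{-N_1}$ and $a=N_2\log T$. Choose first $N_1$ and then $N_2$ large, independently of $T$. Then $\{t\ge a,\ d\ge\rho\}\subset\Omega_{\varepsilon_0}$, and on this set
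$$|M^\omega_{K^\lambda}|\le T^{-1},\qquad\operatorname{dist}(K,K^\lambda)\lesssim\log T,\qquad\operatorname{dist}(H,K^\lambda)\lesssim t .$$
Lemmas 2.1 and 2.3(a) give $\langle\operatorname{dist}(H,K^\lambda)\rangle_T\lesssim\log T$. By (3.2), the set $Y_T\cap\Omega_{\varepsilon_0}\cap\{d\le2\rho\}$ contributes only $O(T\rho^4)$ to the integral of $\operatorname{dist}(H,K)$. Hence
$$\int_{Y_T\cap\Omega_{\varepsilon_0}}\operatorname{dist}(H,K)\lesssim\log T. \tag{3.4}$$

**Step 4: the pointwise bound.** Put $\Psi=\sum_i\log(|P_i|^2/|z|^{2\deg P_i})$, so that $|\Psi|\lesssim1+\log(1/d)$. The function $L\log|P_i|^2$ is the squared norm of the derivative of the orthogonal projection onto $\varpi^*G_i$. By the Gauss–Codazzi equations, these functions bound the curvature of $k$ on every subquotient.

With (3.1), and after decreasing $\varepsilon_0$, this gives $|M_K^\omega|\le C_1L_\omega\Psi+C$ on $\mathcal E$. Thus
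$$L_\omega(\operatorname{dist}(H,K)+C_1\Psi)\ge-C .$$
Lemma 2.3(b) and (3.4) give $\operatorname{dist}(H,K)\lesssim\log(t/d)$ on $\Omega_{\varepsilon_0/2n}$.

**Step 5: derivatives.** Work on a ball about $x$ of radius a small multiple of $d(x)^N$. Contractions of the $P_i$ give a tame holomorphic frame of $\varpi^*G$, with tame inverse, adapted to the filtration. The fixed linear projection of $\mathbb C^{N_0}$ onto $(\varpi^*G)_x$ identifies $\varpi^*G$ and $\mathcal E$ holomorphically on this ball. This identification differs from that of Step 1 by $e^{-t}$ times a tame tensor.

Transfer the frame to $\mathcal E$, and multiply its $a$-th Harder–Narasimhan block by $|z(x)|^{-\nu_a}$. By (1.1), the matrix of $K$ in this frame and its inverse are tame, provided $x\in\Omega_{\varepsilon_1}$ with $\varepsilon_1$ small. Step 4 and Lemma 2.2 now give the derivative bounds in (a).

By (a) and (3.1), all quantities in (b) are $O(e^{-\kappa t}(t/d)^N)$. Decreasing $\varepsilon_1$ and $\kappa$ proves (b). $\square$

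From now on we work with $(V,H,\nabla)$.

## 4. The derivative of the metric under dilations

Let $q$ be a common denominator of the $\nu_a$. The group $\Gamma=\mathbb C/2\pi iq\mathbb Z$ acts on the base by $z\mapsto e^\gamma z$. Let it act on $\varpi^*V_a$ by $e^{-\nu_a\gamma}$ times the tautological lift. This holomorphic action preserves $K$. The induced action on $E_\infty$ is parallel transport along the orbits.

Let $\zeta=\sum z_j\partial_j$ and $R=i(\zeta-\bar\zeta)$. In $\Gamma$-invariant holomorphic frames define
$$\varphi=H^{-1}\zeta(H)\in\operatorname{End}V .$$
With $\mathcal L$ the Lie derivative of the action,
$$\nabla_\zeta=\mathcal L_\zeta+\varphi,\quad\nabla_R=\mathcal L_R+i\varphi,\quad H^{-1}\partial_tH=-(\varphi+\varphi^*),\quad H^{-1}RH=i(\varphi-\varphi^*). \tag{4.1}$$

A *circle* will mean an $R$-orbit traversed $q$ times, with parameter $\vartheta\in[0,2\pi q]$. Invariant frames are periodic on circles. In such a frame $\nabla_R\varphi=\partial_\vartheta\varphi$.

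If $F$ is the curvature of $\nabla$, then $\bar\partial\varphi=-\iota_\zeta F$, so $|\iota_RF|\lesssim|\nabla\varphi|$. The Bianchi identity gives
$$\sum_j\nabla_j\nabla_{\bar j}\varphi=(1+\nabla_\zeta)\sum_jF_{\bar jj}.$$
Commuting derivatives adds a multiple of $[M,\varphi]$. After decreasing $\varepsilon_1$, Proposition 3.1 therefore gives
$$L\varphi=O(e^{-\kappa t}). \tag{4.2}$$

**Lemma 4.1.** For some $\varepsilon_2>0$, $|\varphi|\lesssim t^N$ on $\Omega_{\varepsilon_2}$.

*Proof.* For $|\gamma|\le1$ put $f=\operatorname{dist}(H,\gamma^*H)$. On $\Omega_{\varepsilon_1/2}$ we have $0\le f\lesssim t$ and $Lf\ge-Ce^{-\kappa t}$. Let $f^*(t)$ be the supremum of $f$ at time $t$ in $\Omega_{\varepsilon_1/4n}$.

Apply Lemma 2.3(b), and split the integral at a fixed level $d=d_0$. Where $d\ge d_0$, Proposition 3.1(a) gives $f\lesssim|\gamma|t^N$. The part outside $\Omega_{\varepsilon_1/4n}$ is exponentially small. Hence
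$$f^*(t)\le Cd_0^4\sup_{|\tau-t|\le1/2}f^*(\tau)+C_{d_0}\big(|\gamma|t^N+e^{-\kappa t}\big).$$
Choose $d_0$ with $Cd_0^4\le\frac12$ and iterate $\lfloor t\rfloor$ times. This gives $f^*(t)\lesssim|\gamma|t^N+e^{-\kappa't}$ for some $\kappa'>0$, uniformly in $\gamma$.

At time $t$, take $|\gamma|=e^{-\kappa't}$ in the Taylor expansion
$$H^{-1}\gamma^*H=1+\gamma\varphi+\bar\gamma\varphi^*+O(|\gamma|^2(t/d)^N).$$
For small $\varepsilon_2$ the remainder is $O(|\gamma|)$ on $\Omega_{\varepsilon_2}$. Taking $\gamma$ real and then imaginary proves the lemma. $\square$

Fix $\varepsilon=\varepsilon_2/4n$. From now on $\chi$ is the cutoff for $\rho=e^{-\varepsilon t}$. Define
$$v(t)=\sup_{\Omega_{2\varepsilon}\cap([t,\infty)\times S)}|\varphi|,\qquad y(t)=\langle|\varphi|^2\rangle_t,\qquad J(t)=\langle|\nabla\varphi|^2\rangle_t .$$
By (4.2), $L|\varphi|^2=2|\nabla\varphi|^2+O(e^{-\kappa t})$. Lemma 2.3(a) gives
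$$y(a)-y(b)=2\int w_{a,b}\chi^2|\nabla\varphi|^2+O(e^{-\kappa a}). \tag{4.3}$$
Apply Lemma 2.3(b) with the cutoff for $\varepsilon_2$. By Lemma 4.1, changing the cutoff changes $y$ by $O(e^{-\kappa t})$. Together with (4.3), this gives
$$v(t+1)^2\lesssim y(t)+e^{-\kappa t},\qquad y(t)\lesssim v(t)^2. \tag{4.4}$$
In particular $v$ is bounded and non-increasing, and $\int\chi^2|\nabla\varphi|^2<\infty$.

## 5. A gauge built from the filtration

The filtration of $G$ induces invariant holomorphic subbundles $S_i\subset V$ with $S_i/S_{i-1}=\varpi^*Q_i$. Let $\pi_i$ be the $H$-orthogonal projection onto $S_i$, and let $H_i$ be the metric induced on $\varpi^*Q_i$. Put
$$s_i=\log(K_i^{-1}H_i)=f_i\operatorname{Id}+s_i^\circ,\qquad\ell_i=\sum_{j\le i}\operatorname{tr}s_j,$$
$$p=\sum_i\big(|\nabla\pi_i|^2+|\nabla\hat s_i|^2\big),\qquad B(t)=\langle p\rangle_t .$$
Since $M_{K_i}=0$, the Gauss–Codazzi equations give
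$$L\ell_i=|\nabla\pi_i|^2+O(e^{-\kappa t}),\qquad|M_{H_i}|\lesssim\sum_j|\nabla\pi_j|^2+e^{-\kappa t}. \tag{5.1}$$

For a large constant $C_0$, set
$$W=\sum_i\sqrt{1+|s_i^\circ|^2}+C_0\sum_i\ell_i .$$
Lemma 2.1 and (5.1) give $LW\ge p/3-Ce^{-\kappa t}$. Passing to a subquotient metric is Lipschitz for $\operatorname{dist}$. Hence, by (3.3) and (4.1),
$$|W|\lesssim1+\operatorname{dist}(H,K)+\log(1/d),\qquad|\partial_tW|\lesssim|\varphi| .$$
Apply Lemma 2.3(a) to $W$, first with $(a,b)=(t-1,t)$ and then with $a$ fixed and $b=T$. We obtain
$$B(t)\lesssim v(t-1)+e^{-\kappa t}, \tag{5.2}$$
$$\int_{t_0}^TB\,dt\lesssim1+\langle\operatorname{dist}(H,K)\rangle_T\lesssim\log T. \tag{5.3}$$

For $u:E_\infty\to V$, write $\mathsf E_I(u)=\int_{I\times S}(|\nabla u|^2+|u^*u-1|^2)$. Maps supported in $\operatorname{supp}\chi$ are extended by zero.

**Proposition 5.1.** On $I\times S$, where $I=[t,t+j]$, there is a Lipschitz map $u$ with $|u|_{\rm op}\le\chi$ and
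$$\mathsf E_I(u)\le C_j\Big(\int_{I\times S}\chi^2p+v(t)^2+e^{-\kappa t}\Big)\le C_j'\big(v(t-1)+e^{-\kappa t}\big).$$
In particular,
$$\delta(t)^2\lesssim B(t)+v(t)^2+e^{-\kappa t}. \tag{5.4}$$

*Proof.* Denote the first bracket by $\mathsf e$. Lemma 2.4 and (2.1) give $\|\chi\hat s_i\|^2_{W^{1,2}}\lesssim\mathsf e$.

Let $\eta_i$ be the truncation of $f_i-c_i$ to $[-1,1]$. Choose the constant $c_i=O(t)$ so that $\int\chi\eta_i=0$. By (5.1), $|Lf_i|\lesssim p+e^{-\kappa t}$. Multiply $Lf_i$ by $e^{-c(\tau-t)}\chi^2\eta_i$, where $\tau$ is the time variable, and integrate by parts on $I\times S$.

The boundary terms are $O(v(t)\|\chi\eta_i\|_{W^{1,2}})$, by the trace inequality and $|\partial_tf_i|\lesssim v(t)$. In the term containing $\nabla\chi^2$, the vector $\eta_i\nabla f_i$ is the gradient of a function of size $O(t)$. A second integration by parts and (2.1) show that this term is $O(e^{-\kappa t})$. Thus
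$$\|\chi\nabla\eta_i\|^2\lesssim\mathsf e+v(t)\|\chi\eta_i\|_{W^{1,2}} .$$
The scalar Poincaré inequality yields $\|\chi\eta_i\|^2_{W^{1,2}}\lesssim\mathsf e$.

Let $\iota_i:(\varpi^*Q_i,H_i)\to S_i\cap S_{i-1}^\perp$ be the natural isometry. Define
$$\theta_i=\chi\,(1-2|\hat s_i|-2|\eta_i|)_+,\qquad u=\bigoplus_i\theta_i\,\iota_i\,e^{-s_i/2}.$$
Then $u^*u=\bigoplus\theta_i^2$ and $\|1-\theta_i\|^2_{W^{1,2}}\lesssim\mathsf e$. Where $\theta_i>0$, we have $|s_i^\circ|\le1$ and $\nabla f_i=\nabla\eta_i$. There
$$|\nabla(\iota_ie^{-s_i/2})|\lesssim\sum_j|\nabla\pi_j|+|\nabla\hat s_i|+|\nabla\eta_i| .$$
So $\mathsf E_I(u)\lesssim\mathsf e$. The second inequality follows from (5.2), and (5.4) follows from Proposition 3.1(b). $\square$

**Lemma 5.2.** $v(t)\to0$.

*Proof.* By (5.3) and the finiteness of $\int\chi^2|\nabla\varphi|^2$, there are $t_k\to\infty$ with
$$\int_{t\ge t_k}e^{-c(t-t_k)}\chi^2(p+|\nabla\varphi|^2)\to0 .$$
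We first show that $\varphi^m\to0$ in measure on $Y_{t_k}$.

Since $S_i$ is invariant, $(1-\pi_i)\varphi\pi_i=(\nabla_\zeta\pi_i)\pi_i$, which tends to zero in measure. The diagonal blocks of $\varphi$ are
$$H_i^{-1}\zeta H_i=\zeta f_i+e^{-s_i^\circ}\nabla_\zeta e^{s_i^\circ}.$$
The second term tends to zero in measure, because $\chi\hat s_i\to0$ in $W^{1,2}$ by Lemma 2.4.

For the first term, use $\zeta\ell_i=\operatorname{tr}(\pi_i\varphi)$. The gradient of $\chi\,\zeta\ell_i$ tends to zero in $L^2([t_k,t_k+2]\times S)$, so this function is asymptotically constant. Its imaginary part has zero mean on circles. Its real part is $-\frac12\chi\,\partial_t\ell_i$, and $\langle\ell_i\rangle_{t_k}-\langle\ell_i\rangle_{t_k+1}\to0$ by (5.1) and Lemma 2.3(a). So the constant tends to zero. Thus $\varphi$ is asymptotically strictly triangular, and $\varphi^m\to0$ in measure.

Suppose $y(t_k)\not\to0$. By Fubini's theorem there is a sequence of circles on which
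$$\oint|\nabla_R\varphi|\to0,\qquad\inf|\varphi^m|\to0,\qquad\sup|\varphi|\gtrsim1 .$$
Use invariant frames that are orthonormal at $\vartheta=0$. Along a subsequence, $\varphi$ converges uniformly to a constant nonzero nilpotent matrix $X$. By (4.1), $H$ converges to $(e^{i\vartheta X})^\dagger e^{i\vartheta X}$. Periodicity makes $e^{2\pi iqX}$ both unitary and unipotent, so $X=0$. This is a contradiction.

Hence $y(t_k)\to0$, and (4.4) gives $v\to0$. $\square$

## 6. The dichotomy and the lower bound

Let $u$ be Lipschitz on $Y_t$, with $|u|_{\rm op}\le\chi$ and energy $\mathsf E=\mathsf E_{[t,t+1]}(u)$. Let $\varphi_0$ be the projection of $u^*\varphi u$ to the parallel endomorphisms of $E_\infty$. Then $|\varphi_0|\lesssim v(t)$, and
$$\|u^*\varphi u-\varphi_0\|+\|\chi(\varphi-u\varphi_0u^*)\|\lesssim\sqrt{J(t)}+v(t)\sqrt{\mathsf E}. \tag{6.1}$$
Lemma 2.4 bounds the first term. For the second, use also $|\varphi-uu^*\varphi uu^*|\lesssim v(t)|u^*u-1|$.

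**Proposition 6.1.** $\sqrt{y(t)}\lesssim\delta(t)^2+v(t)^2+\sqrt{J(t)}+e^{-\kappa t}$.

*Proof.* Multiply a nearly minimizing map by $\chi$. This gives $u$ as above with $\mathsf E\lesssim\delta(t)^2+e^{-\kappa t}$. Write $v=v(t)$.

Let $\sigma$ be a parallel endomorphism of $E_\infty$ of norm one. Let $h(\tau)$ be a translate of a fixed bump function, supported in $(t,t+1)$, with integral one. For compactly supported $u'$, the Kähler identities give
$$\int e^{-c\tau}\big(\langle\partial u,\partial u'\rangle-\langle\bar\partial u,\bar\partial u'\rangle\big)=\tfrac12\int e^{-c\tau}\langle Mu,u'\rangle .$$
Take $u'=he^{c\tau}u\sigma$. The terms in which $he^{c\tau}$ is differentiated give
$$\int(h'+ch)\langle\nabla_Ru,u\sigma\rangle=O(\mathsf E+e^{-\kappa t}). \tag{6.2}$$

By (4.1), $\nabla_Ru=\mathcal L_Ru+i\varphi u$, so $\|\mathcal L_Ru\|^2\lesssim\mathsf E+v^2$. On a circle, use invariant frames orthonormal at one point. Then $\sigma$ and the metric of $E_\infty$ are constant, $H$ oscillates by $O(v)$, and $u$ oscillates by $O(\oint|\mathcal L_Ru|)$. Since $\oint\mathcal L_Ru=0$,
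$$\Big|\oint\langle\mathcal L_Ru,u\sigma\rangle\Big|\lesssim v^2+\oint|\mathcal L_Ru|^2 .$$
Thus (6.2) becomes
$$\int(h'+ch)\langle u^*\varphi u,\sigma\rangle=O(\mathsf E+v^2+e^{-\kappa t}).$$
Now $\int(h'+ch)\,d\tau=c\neq0$, and $\sigma$ is arbitrary. So (6.1) gives $|\varphi_0|\lesssim\mathsf E+v^2+\sqrt J+e^{-\kappa t}$. A second use of (6.1) bounds $\|\chi\varphi\|$ in the same way. $\square$

Put $J^*(t)=\sup_{\tau\ge t}J(\tau)$. It tends to zero.

**Proposition 6.2.** There is an integer $\ell\ge2$ such that
$$J^*(t+\ell)\le\tfrac14J^*(t)+C\big(v(t-1)^3+e^{-\kappa t}\big).$$

*Proof.* Let $g(t)=v(t-1)^3+e^{-\kappa t}$ and $X_j=\sum_{|i|\le j}J(t+i)$. Fix $j\ge1$, and take $u$ from Proposition 5.1 on $I=[t-j,t+j+1]$. Define $\varphi_0$ on the first annulus $Y_{t-j}$, and extend it as a parallel section.

Put $\psi=u\varphi_0u^*$ and $\eta=\varphi-\psi$. By (6.1),
$$\|\nabla\psi\|^2_{I\times S}\le C_jg(t-j),\qquad\|\chi\eta\|^2_{Y_{t-j}}\le CJ(t-j)+C_jg(t-j),$$
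where $C$ is independent of $j$. Integration along time lines gives $\|\chi\eta\|^2_{I\times S}\le C_j(X_j+g(t-j))$.

Let $h$ vanish at the ends of $I$, be linear on its first and last unit intervals, and equal $1$ between them. Test (4.2) against $\chi^2h\eta$, using real inner products:
$$\int\chi^2h|\nabla\varphi|^2=\int\chi^2h\big(\langle\nabla\varphi,\nabla\psi\rangle-c\langle\nabla_t\psi,\eta\rangle\big)+\int\chi^2h'\Big(\frac c2|\eta|^2-\langle\nabla_t\varphi,\eta\rangle\Big)+\mathrm{Err}.$$
By (2.1), $|\mathrm{Err}|\le C_je^{-\kappa t}(1+\sqrt{X_j})$. The first integral on the right and the error together are at most $\frac12X_j+C_jg(t-j)$.

On the first annulus, the second integral is at most $CJ(t-j)+C_jg(t-j)$. On the last annulus $h'=-1$, so its integrand is at most $\chi^2|\nabla\varphi|^2/2c$. Consequently
$$X_j\le C_1(X_j-X_{j-1})+C_jg(t-j),$$
with $C_1>1$ independent of $j$. Iterating from $j=1$ to $j=\ell$ gives
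$$J(t)\le(2\ell+1)(1-C_1^{-1})^\ell J^*(t-\ell)+C_\ell\,g(t-\ell).$$
Choose $\ell$ so that the first coefficient is at most $\frac14$. The right side is non-increasing in $t$, and the claim follows. $\square$

**Proposition 6.3.** Exactly one of the following holds.

* **Fast case:** $v(t)\lesssim e^{-\alpha t}$ for some $\alpha>0$.
* **Slow case:** $v(t)\gtrsim1/t$, and
$$\delta(t)^2\asymp B(t)\asymp v(t)\asymp v(t-1)\asymp\sqrt{y(t)} .$$

*Proof.* Put $y_j=y(j\ell)$ and
$$x_j=J^*(j\ell)+\tfrac12J^*((j-1)\ell)+C_2e^{-\kappa j},$$
with $C_2$ large. Both sequences tend to zero. By (4.3),
$$|y(t)-y_j|\lesssim x_j\qquad\text{for }|t-j\ell|\le\ell. \tag{6.3}$$
Proposition 6.2 and (4.4) give $x_{j+1}\le\theta x_j+Cy_{j-1}^{3/2}$ for some $\theta<1$. By (6.3), $y_{j-1}^{3/2}\lesssim y_j^{3/2}+x_j^{3/2}$. Increasing $\theta<1$ slightly, we have for large $j$
$$x_{j+1}\le\theta x_j+C_3y_j^{3/2}. \tag{6.4}$$

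Put $\theta'=(1+\theta)/2$, $\Lambda=C_3/(1-\theta')$ and $z_j=x_j-\Lambda y_j^{3/2}$. Convexity and (6.3) give $y_{j+1}^{3/2}\ge y_j^{3/2}-o(1)x_j$. So (6.4) implies $z_{j+1}\le\theta'z_j$ for large $j$.

Suppose $z_j>0$ for all large $j$. Then (6.4) gives $x_{j+1}\le\theta'x_j$. Both $x_j$ and $y_j$ decay exponentially, and (4.4) gives the fast case.

Otherwise $z_j\le0$ for all large $j$, that is, $0<x_j\le\Lambda y_j^{3/2}$. By (6.3), $y_j^{-1/2}$ has bounded increments. Therefore $y(t)\gtrsim t^{-2}$, and $y(t+\tau)/y(t)\to1$ uniformly for bounded $\tau$. By (4.4), $v(t-1)\asymp v(t)\asymp\sqrt{y(t)}$. Also $J\lesssim v^3$.

Proposition 6.1 now gives $v\lesssim\delta^2$. Then (5.4) gives $\delta^2\lesssim B$, and (5.2) gives $B\lesssim v$. $\square$

## 7. The sharp upper bound

It remains to prove $v\lesssim1/t$ in the slow case. We apply the Chern–Weil formula to an eigenbundle of $\varphi$. This eigenbundle need not exist near bubbles, and the following lemma controls the resulting error.

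Let $U\subset\mathbb R^{2n}$ be bounded and open. Call a measurable function $\varrho:U\to[0,1]$ *$\Lambda$-thin* if the following holds for all $0<\rho\le\rho'\le1$. The part of $\{\varrho\le\rho\}$ in any ball of radius $\rho'$ can be covered by $\Lambda(\rho'/\rho)^{2n-4}$ balls of radius $\rho$.

**Lemma 7.1.** Let $\beta$ be a smooth compactly supported $(2n-3)$-form on $U$, and let $\varrho$ be $\Lambda$-thin. Every smooth $2$-form $\sigma$ on $U$ satisfies
$$\Big|\int\sigma\wedge d\beta\Big|\le C(\Lambda,\beta,U)\int_U\varrho\,|d\sigma| .$$

*Proof.* Take a cubical grid of small mesh $\rho$. Let $\mathcal N(\eta)$ be the $\eta\rho$-neighbourhood of $\{\varrho\le\eta\rho\}$. We first construct a Lipschitz map $\Phi$ of $\mathbb R^{2n}$ that preserves every closed cube and maps $\mathcal N(\eta)$ into the $(2n-4)$-skeleton. Both $\eta>0$ and the Lipschitz constant will depend only on $n$ and $\Lambda$.

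Start with the identity. Suppose $\Phi$ already maps some $\mathcal N(\eta')$ into the $j$-skeleton, where $j>2n-4$. For $\eta\le\eta'$, the part of $\Phi(\mathcal N(\eta))$ in a $j$-cell is covered by $C\eta^{4-2n}$ balls of radius $C\eta\rho$. By a volume count, for small $\eta$ it misses a ball of radius $\eta\rho$ in the middle half of the cell.

Project the complement of that ball radially to the boundary of the cell, and extend in a Lipschitz way over the ball. Extend to higher cells by coning, and compose with $\Phi$. This lowers $j$ by one. Four such steps finish the construction.

Let $\Phi_k$ be this map for the mesh $\rho_k=\lambda^k\rho_0$. Choose $\lambda$ so small that $|\Phi_{k+1}-\mathrm{id}|\le\eta\rho_k/2$. Choose $\rho_0$ so small that all forms built from $\beta$ below have compact support in $U$.

Write $\Phi^s=(1-s)\,\mathrm{id}+s\Phi$. Join $\Phi_k$ and $\Phi_{k+1}$, through $\Phi_k\circ\Phi_{k+1}$, by the two homotopies
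$$\Phi_k\circ\Phi_{k+1}^s\qquad\text{and}\qquad\Phi_k^s\circ\Phi_{k+1}.$$
Near $\{\varrho\le\eta\rho_{k+1}\}$, the first takes values in a $(2n-4)$-skeleton. The second factors through the product of such a skeleton with an interval. So both have rank at most $2n-3$ there, and both pull $d\beta$ back to zero.

The homotopy formula gives
$$\Phi_{k+1}^*\beta-\Phi_k^*\beta=d\alpha_k+\beta_k,\qquad|\beta_k|\lesssim\rho_k1_{\{\varrho>\eta\rho_{k+1}\}} .$$
Also $|\Phi_0^*\beta|\lesssim1_{\{\varrho>\eta\rho_0\}}$. Hence $|\Phi_0^*\beta|+\sum_k|\beta_k|\lesssim\varrho$.

Wedge with $d\sigma$, integrate, and sum over $k$. The exact terms drop out. The linear homotopy from the identity to $\Phi_k$ shows that $\int d\sigma\wedge\Phi_k^*\beta\to\int d\sigma\wedge\beta$. Stokes' theorem finishes the proof. $\square$

**Proposition 7.2.** In the slow case, $J(t)\gtrsim v(t)^3$.

*Proof.* Suppose $J=o(v^3)$ along a sequence $t\to\infty$. Identify each $Y_t$ with a fixed annulus $Y$ by dilation. Put $v=v(t)$ and $\xi=\varphi/v$. Then
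$$|\xi|\le1\ \text{ on }\Omega_{2\varepsilon}\cap Y,\qquad\|\chi\xi\|\gtrsim1,\qquad\|\chi\nabla\xi\|^2=o(v). \tag{7.1}$$
Since $v\gtrsim1/t$, exponentially small terms are smaller than every power of $v$.

**Step 1: an eigenbundle.** By (F2) and (4.2), a subsequence of $\xi$ converges in $C^1_{\rm loc}$, on the interior of $Y\setminus Z$, to a nonzero parallel endomorphism $\xi_\infty$ of $E_\infty$.

This limit is Hermitian. Indeed, on a circle we have $H=1+O(v)$ in a suitable invariant frame. Divide $0=\oint RH=i\oint H(\varphi-\varphi^*)$ by $v$ and pass to the limit.

Fix a nonzero eigenvalue $\lambda$ of $\xi_\infty$. Put $T(\xi)=(\operatorname{tr}\xi^k)_{1\le k\le m}$. Let $\theta$ be a fixed bump function of $T(\xi)$ that equals $1$ near $T(\xi_\infty)$ and has small support. On the support of $\theta$, let $\Pi$ be the Riesz projection of $\xi$ for the eigenvalues near $\lambda$. It is bounded, commutes with $\varphi$, and satisfies $|\nabla\Pi|\lesssim|\nabla\xi|$.

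The connection $\Pi\nabla$ induces a connection on $\det(\operatorname{im}\Pi)$. Its curvature is the closed form
$$\Theta=\operatorname{tr}(\Pi F)+\operatorname{tr}(\Pi\,\nabla\Pi\wedge\nabla\Pi).$$
The form $\sigma=\chi^2\theta\,\Theta$ extends smoothly by zero to all of $Y$.

On each compact subset of the interior of $Y\setminus Z$, eventually $\chi^2\theta=1$, and $\Theta\to0$ uniformly. To see the latter, note that the limit of $\Pi$ is parallel. Its diagonal blocks on the $\varpi^*Q_i$ are therefore scalar, and each $\det K_i$ is flat.

**Step 2: test forms.** Choose an $R$-orbit in the interior of $Y\setminus Z$. By general position it bounds a disc $\Sigma$ there. Average the current of integration over $\Sigma$ over small unitary rotations and dilations, using a smooth probability measure. This gives a smooth $(2n-2)$-form $\Xi_2$, compactly supported in the interior of $Y\setminus Z$. Its differential is the pull-back of a top-degree form of integral $\pm1$ on $Y/S^1$.

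Let $\Xi_1=h(\tau)\omega_0^{n-1}$, with $h$ compactly supported in the open time interval. Then $d\Xi_1$ is also pulled back from $Y/S^1$. Its integral there is a nonzero multiple of $\int h'e^{-c\tau}=c\int he^{-c\tau}$. Choose $h$ so that the two integrals agree.

Then $d\Xi_1-d\Xi_2=d\Xi_3$, where $\Xi_3$ is compactly supported and pulled back from $Y/S^1$. The open annulus has $H_c^{2n-2}=0$. Therefore
$$\Xi_2=\Xi_1-\Xi_3-d\beta \tag{7.2}$$
for a fixed compactly supported $\beta$. Fix a slightly smaller open annulus $U\subset Y$ that contains all these supports.

We have $|\Theta\wedge\omega_0^{n-1}|\lesssim|M|+|\nabla\xi|^2$. Since $\iota_R\Xi_3=0$, we also have
$$|\Theta\wedge\Xi_3|\lesssim|\iota_R\Theta|\lesssim|\nabla\varphi|+|\nabla\xi|^2 .$$
By (7.1),
$$\int\sigma\wedge\Xi_1=o(v),\qquad\int\sigma\wedge\Xi_3=o(v). \tag{7.3}$$

**Step 3: the error near bubbles.** For $x\in U$ and a small fixed $c_1>0$, define
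$$\varrho(x)=\sup\Big\{0<\rho\le c_1d(x):\ \int_{B_\rho(x)}|F_A|^2\le\epsilon_*\rho^{2n-4}\Big\},\qquad\sup\emptyset=0 .$$
If $\varrho(x)\le\rho$, then either $c_1d(x)<2\rho$, or $B_{2\rho}(x)$ has energy greater than $\epsilon_*(2\rho)^{2n-4}$.

Points of the first kind satisfy the covering bound in the definition of thinness, because $Z$ is algebraic of complex codimension at least two. Points of the second kind satisfy it by (F3) and Vitali's lemma. So $\varrho$ is $\Lambda$-thin, with $\Lambda$ independent of $t$.

Thinness gives $\int_{B_\rho\cap U}\varrho^{-3}\lesssim\rho^{2n-3}$. By (F4),
$$\int_Uf^2\varrho^{-2}\lesssim\|f\|^2_{W^{1,2}(Y)}. \tag{7.4}$$
Choose the constant $\bar T$ so that $\chi(T(\xi)-\bar T)$ has mean zero. By (7.1), the squared $W^{1,2}$ norm of this function is $o(v)$. Since $\bar T\to T(\xi_\infty)$, we have $|T(\xi)-\bar T|\gtrsim1$ where $\theta\ne1$. So (7.4) gives
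$$\int_{U\cap\{\theta\ne1\}}\chi^2\varrho^{-2}=o(v),\qquad\int_U\varrho^{-2}\lesssim1. \tag{7.5}$$

For $x\in U\cap\operatorname{supp}\chi$, the ball $B_{\varrho(x)}(x)$ lies in $\Omega_{2\varepsilon}\cap Y$. By (F3), $|F|\lesssim\varrho^{-2}$ at $x$. The interior gradient estimate for (4.2) then gives $|\nabla\xi|\lesssim\varrho^{-1}$. Thus $|\Theta|\lesssim\varrho^{-2}$.

Since $d\sigma=d(\chi^2\theta)\wedge\Theta$, Lemma 7.1 gives
$$\Big|\int\sigma\wedge d\beta\Big|\lesssim\int_U\big(\chi^2|\nabla\xi|\,1_{\{\theta\neq1\}}+|\nabla\chi|\big)\varrho^{-1}=o(v).$$
The last step uses Cauchy–Schwarz with (7.1), (7.5) and (2.1). Together with (7.2) and (7.3), this proves
$$\int\Theta\wedge\Xi_2=o(v). \tag{7.6}$$

**Step 4: holonomy.** Let $\Sigma'$ be one of the discs averaged in Step 2. The holonomy of $\det(\operatorname{im}\Pi)$ around its boundary, traversed $q$ times, is $\exp(-q\int_{\Sigma'}\Theta)$.

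We compute this holonomy again in an invariant frame. There $\nabla_R=\partial_\vartheta+i\varphi$, and $\partial_\vartheta\Pi=\nabla_R\Pi$ because $[\varphi,\Pi]=0$. Frame $\operatorname{im}\Pi(\vartheta)$ by the vectors $\Pi(\vartheta)e$, with $e$ in a basis of $\operatorname{im}\Pi(0)$. Since $\Pi(\partial_\vartheta\Pi)\Pi=0$,
$$\Pi\,\partial_\vartheta(\Pi e)=\Pi(\partial_\vartheta\Pi)(\Pi(0)-\Pi)e .$$
The holonomy therefore equals
$$\exp\Big(-i\oint\operatorname{tr}(\Pi\varphi)+O\Big(\oint|\nabla\xi|^2\Big)\Big).$$
Both exponents tend to zero uniformly, so they are eventually equal. Averaging over the discs and using (7.1), we get
$$\int\Theta\wedge\Xi_2=2\pi i\,\lambda\,(\operatorname{rank}\Pi)\,v+o(v).$$
Since $\lambda\neq0$, this contradicts (7.6). $\square$

## 8. Proofs of the theorems

**The slow case.** By (4.3) and Propositions 6.3 and 7.2,
$$y(t)-y(t+1)\ge C^{-1}J(t+1)-Ce^{-\kappa t}\gtrsim y(t)^{3/2}.$$
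So $y^{-1/2}$ grows at least linearly. With Proposition 6.3, this gives
$$\delta(t)^2\asymp B(t)\asymp v(t)\asymp1/t .$$
By (5.3) and Proposition 3.1(a), the integral of $\operatorname{dist}(H,K)$ over $Y_t\cap\Omega_\varepsilon$ is comparable to $\log t$. The same holds for $\langle\operatorname{dist}(H,K)\rangle_t$.

In this case the singularity is not polystable. If it were, (F1) would give an HYM cone metric $K'$ on $V$, and (3.3) would give $\operatorname{dist}(K,K')\lesssim1+\log(1/d)$. Then $L\operatorname{dist}(H,K')\ge-Ce^{-\kappa t}$. Lemma 2.3(a) would bound $\langle\operatorname{dist}(H,K')\rangle_t$, and hence $\langle\operatorname{dist}(H,K)\rangle_t$, independently of $t$. This is a contradiction.

**The fast case.** By (5.2) and (5.4), $B$ and $\delta$ decay exponentially. Integrate (4.1) along rays, which stay in $\Omega_\varepsilon$ as $t$ increases. This shows that the dilates of $H$ converge to a $\Gamma$-invariant metric $H_\infty$, with $\operatorname{dist}(H,H_\infty)\lesssim e^{-\alpha t}$ on $\Omega_\varepsilon$. Interpolation with Proposition 3.1(a) gives $C^2_{\rm loc}$ convergence off $Z$, so $M_{H_\infty}=0$.

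Since $B\to0$, the limits of the $\pi_i$ are holomorphic, $\Gamma$-invariant projections onto the $S_i$. The element $2\pi i\in\Gamma$ acts on the summands $\varpi^*V_a$ by the scalars $e^{-2\pi i\nu_a}$, which are distinct by (1.1). So the projections preserve these summands and descend to $\mathbb P^{n-1}$.

The filtration of each $V_a$ therefore splits outside a set of codimension at least two. Thus $V_a^{**}$ is a direct sum of the stable sheaves $Q_i^{**}$ of slope $\nu_a$, and the singularity is polystable.

We have shown that the fast case occurs exactly for polystable singularities. This proves parts 1 and 2 of Theorem 1. With Proposition 3.1(a), it also proves Theorem 2.

**Unitary gauges.** Let $\epsilon(r)$ be the upper bound in Theorem 1, with $\alpha$ small. Choose a connected compact smooth domain $U'\subset\mathbb C^n\setminus Z$ whose interior contains $U$. By (F2) and the implicit function theorem, there are unitary gauges on $U'$ in which $a=A_r-A_\infty$ tends to zero smoothly and satisfies the Coulomb conditions
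$$d_{A_\infty}^*a=0,\qquad *a|_{\partial U'}=0 .$$

Proposition 5.1, on a sufficiently long interval, gives a map $u$ with energy $O(\epsilon(r)^2)$ on $U'$. In this gauge write $u=\sigma+u'$, where $\sigma$ is the $L^2$ projection of $u$ to the $A_\infty$-parallel endomorphisms on $U'$. Then
$$\nabla u=\nabla_{A_\infty}u'+a\sigma+au' .$$
The first two terms are $L^2$-orthogonal by the Coulomb conditions. The last has norm $o(1)\|\nabla_{A_\infty}u'\|$ by the Poincaré inequality. Hence $\|u'\|_{W^{1,2}}+\|a\sigma\|\lesssim\epsilon(r)$. It follows that $\sigma^*\sigma\to1$, so $\|a\|\lesssim\epsilon(r)$.

Finally, $a$ satisfies the overdetermined elliptic system
$$d_{A_\infty}^*a=0,\qquad(d_{A_\infty}a+a\wedge a)^{0,2}=0,\qquad\Lambda_{\omega_0}(d_{A_\infty}a+a\wedge a)=O(r),$$
where the last bound holds in every $C^k$. Interior estimates give $\|a\|_{C^k(U)}\le C(k,U)\,\epsilon(r)$. This completes the proof of Theorem 1. $\square$

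## References

[BS] S. Bando, Y.-T. Siu, *Stable sheaves and Einstein–Hermitian metrics*, in Geometry and Analysis on Complex Manifolds, World Scientific (1994), 39–50.

[CP] R. Caniato, D. Parise, *Almost minimizing Yang–Mills fields: log-epiperimetric inequality, non-concentration, and uniqueness of tangents*, arXiv:2410.15540.

[CPY] T. Collins, S. Picard, S.-T. Yau, *Stability of the tangent bundle through conifold transitions*, arXiv:2102.11170.

[CS1] X. Chen, S. Sun, *Singularities of Hermitian–Yang–Mills connections and Harder–Narasimhan–Seshadri filtrations*, Duke Math. J. 169 (2020).

[CS2] X. Chen, S. Sun, *Analytic tangent cones of admissible Hermitian–Yang–Mills connections*, Geom. Topol. 25 (2021).

[CS3] X. Chen, S. Sun, *Algebraic tangent cones of reflexive sheaves*, Int. Math. Res. Not. (2020); arXiv:1808.02172.

[CS4] X. Chen, S. Sun, *Reflexive sheaves, Hermitian–Yang–Mills connections, and tangent cones*, Invent. Math. 225 (2021); arXiv:1912.09561.

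[Fe] C. Fefferman, *The uncertainty principle*, Bull. Amer. Math. Soc. 9 (1983).

[FF] H. Federer, W. Fleming, *Normal and integral currents*, Ann. of Math. 72 (1960).

[HKKP] F. Haiden, L. Katzarkov, M. Kontsevich, P. Pandit, *Iterated logarithms and gradient flows*, arXiv:1802.04123.

[JSW] A. Jacob, H. Sá Earp, T. Walpuski, *Tangent cones of Hermitian Yang–Mills connections with isolated singularities*, arXiv:1610.08283.

[La] S. T. Lam, *Semistability and asymptotics of geometric flows*, arXiv:2606.09235.

[Si] C. Simpson, *Constructing variations of Hodge structure using Yang–Mills theory and applications to uniformization*, J. Amer. Math. Soc. 1 (1988).

[Ti] G. Tian, *Gauge theory and calibrated geometry, I*, Ann. of Math. 151 (2000).

[Ya] B. Yang, *The uniqueness of tangent cones for Yang–Mills connections with isolated singularities*, Adv. Math. 180 (2003).

[Zh] J. Zhang, *On polynomial convergence to tangent cones for singular Kähler–Einstein metrics*, arXiv preprint.
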